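\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\father}{father}

\begin{document}
\begin{frontmatter}
\title{The butterfly complexity of the Helmholtz solution operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Butterfly factorizations are used to compress inverses of high-frequency wave operators, but their analysis has relied on kernels with one smooth phase. We determine, up to factors $\kappa^{o(1)}$, the rank and the storage that the format needs for the Helmholtz solution operator with wavenumber $\kappa$ in any smooth nontrapping medium in $\R^d$. Caustics force ranks of at least $\kappa^{1/4}$. Nevertheless, the storage is almost linear in the number $\kappa^d$ of unknowns for every medium if $d=2$, and for generic media if $d\ge3$. The worst case is $\kappa^{3d/2-1}$, and it is attained.
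\end{abstract}
\end{frontmatter}

\section{Introduction}

Time-harmonic wave problems lead to matrices whose off-diagonal blocks have numerical ranks growing like a power of the wavenumber $\kappa$ \cite{EZ}. Butterfly algorithms avoid this growth by using nested low-rank approximations on pairs of clusters whose diameters have product $O(1/\kappa)$. They originate in scattering \cite{MB} and were extended to Fourier integral operators and special function transforms in \cite{CDY,OWR}; for an algebraic formulation see \cite{LYMHY}. For kernels $\exp(\ii\kappa\Phi(x,y))a(x,y)$ with analytic phase and amplitude, error bounds were given in \cite{DFMPY} and sharpened by B\"orm, B\"orst and Melenk \cite{BBM}, who also treat the free-space Helmholtz kernel.

Much of the interest in the format comes from its use for \emph{inverse} operators. For elliptic problems, hierarchical direct solvers are backed by the theorem that the inverse is compressible \cite{BH,FMP}. Their high-frequency counterparts \cite{GLHM,LGCL} rest on rank bounds that are assumed or observed. Since quasi-optimal butterfly approximations can be computed \cite{LZRG,PBCHM}, the missing piece is to know whether good ones exist. The difficulty is that rays in a heterogeneous medium cross and form caustics, so that the Green's function has no single smooth phase. The closest work, \cite{LSBQ}, compresses an asymptotic Green's function under the hypothesis that there are no caustics, and \cite[Sec.~3.2.1]{KSLQL} relies on experiments for inhomogeneous media. We know of no earlier bound on butterfly ranks in the presence of caustics.

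\medskip
We consider the operator $K\colon f\mapsto u$ that gives the outgoing solution of
\begin{equation}\label{eq:helmholtz}
-\Delta u-\kappa^2c^{-2}u=f\qquad\text{in }\R^d,\quad d\ge2 .
\end{equation}
Throughout, the wave speed $c$ is smooth, positive, equal to $1$ outside a compact set, and \emph{nontrapping}: all rays go to infinity. Let $\rho(x,y)$ be the intensity that geometrical optics assigns to $x$ for a source at $y$, averaged over the length $\kappa^{-1/2}$. Our main result, Theorem~\ref{thm:main}, consists of matching upper and lower bounds for the butterfly approximation of $K$ on two disjoint cubes, with any accuracy $\kappa^{-M}$, $M\ge2$. Up to factors $\kappa^{o(1)}$, they read
\[
\text{largest rank}\approx1+\sup\rho,\qquad\qquad
\text{storage}\approx\kappa^d\Big(1+\iint\rho^2\,dx\,dy\Big).
\]
With $N=\kappa^d$ for the number of unknowns, we deduce the following (Theorem~\ref{thm:caustics}).
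\begin{enumerate}
\item Without conjugate points the ranks are $\kappa^{o(1)}$. One conjugate pair forces a rank $\kappa^{1/4-o(1)}$.
\item For $d=2$, the storage is $N^{1+o(1)}$ in \emph{every} medium, however degenerate its caustics.
\item For $d\ge3$, the storage is $N^{1+o(1)}$ for an open and dense set of media. We also give a necessary and sufficient condition on the rays.
\item The worst case is $\kappa^{3d/2-1+o(1)}$, which is $N^{7/6+o(1)}$ for $d=3$. It occurs for a perfect lens.
\end{enumerate}
The upper bounds extend to the complete Galerkin matrix of $K$ (Theorem~\ref{thm:matrix}), which gives a high-frequency analogue of \cite{BH} for smooth media.

Like \cite{BH}, these are results on approximability; we do not study the cost of computing the factors, nor obstacles or trapping. The lower bounds concern the standard dyadic format with dense coupling matrices at accuracy $\kappa^{-2}$. They do not apply to wave packet representations, which are known to remain sparse at caustics \cite{CD,HUVW}. Several of our tools are classical: Vainberg's cutoff in time \cite{Va}, moment bounds for wave packets \cite{CR}, Yomdin's use of Taylor polynomials to count preimages \cite{YC}, and transversality for the exponential map \cite{Kl}. The mean squared intensity at caustics is familiar in optics \cite{Be}. What is new is that it governs butterfly complexity, and the resulting exponents.

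The rest of this section fixes notation, defines the ray intensity, and describes the format. Section~\ref{sec:analysis} proves the two-sided estimate, and Section~\ref{sec:application} evaluates it for media with caustics. Two longer auxiliary proofs are in the appendix.

\subsection{Notation and preliminaries}

We write $B_\delta(x)$ for the Euclidean ball, $1_E$ for multiplication by the indicator of $E$, and $\|\cdot\|$ for the norm of $L^2$ or of operators on it. We fix an arbitrary $\eta\in(0,1/8)$ and set
\[
h:=1/\kappa,\qquad\lambda:=\kappa^\eta .
\]
The wavenumber is always sufficiently large. Constants in $\lesssim$ and $\asymp$ may depend on $c$, $\eta$, and fixed sets and cutoff functions, but not on $\kappa$, on scale parameters, or on individual clusters. A quantity is \emph{negligible} if it is $O(h^n)$ for every $n$ in this uniform sense. Sums of polynomially many negligible terms are negligible.

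Let $Au:=-c\Delta(cu)$, a nonnegative self-adjoint operator, and $R:=(A-\kappa^2-\ii0)^{-1}$. Then $K=cRc$. We use the following standard facts.
\begin{itemize}
\item The kernel of $\cos(t\sqrt A)$ is symmetric and vanishes for $|x-y|>|t|\max c$.
\item For every ball $B$, the nontrapping estimate $\|1_BR1_B\|\lesssim h$ holds \cite{Va,GSW}.
\item Call $b\in C^\infty(\R^{2d})$ a \emph{symbol} if each of its derivatives is bounded uniformly in all parameters. The semiclassical Weyl operators $\Op(b)$ are uniformly bounded on $L^2$ and closed under products \cite[Ch.~4]{Zw}. For affine $l$, the operator $\Op(lb)$ is the symmetrized product of $\Op(l)$ and $\Op(b)$, and
\begin{equation}\label{eq:comm}
[\Op(b),x_j]=-\ii h\Op(\partial_{\xi_j}b),\qquad[\Op(b),-\ii h\partial_j]=\ii h\Op(\partial_{x_j}b).
\end{equation}
\item Fix a smooth real function $q$ that is nondecreasing on $[0,\infty)$, constant outside a compact set, and equal to the square root on $[1/4,4]$. By \cite[Thm.~8.7]{DS},
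\[
H:=q(h^2A)=\Op(p+hp_1),\qquad p(x,\xi):=q(c(x)^2|\xi|^2),
\]
with a symbol $p_1$.
\end{itemize}
We denote the Hamiltonian flow of $p$ by $\Phi_t$ and put $P_t:=\exp(-\ii t(H-1)/h)$.

\subsection{The ray intensity}

Where $|p-1|<1/2$, the flow is given by $\dot x=c\,\xi/|\xi|$, $\dot\xi=-|\xi|\nabla c$. The \emph{ray} $\gamma(y,v,t)$ is the position component of $\Phi_t(y,v/c(y))$, for $v\in\mathbb S^{d-1}$. It is a unit speed geodesic of the metric $c^{-2}dx^2$. By compactness, rays escape uniformly from bounded sets.

We fix $t_0\in(0,1)$ so small that $tv\mapsto\gamma(y,v,t)$ is bi-Lipschitz for $0\le t\le2t_0$, uniformly in $y$. Whenever two disjoint cubes $X,Y$ are given, we also require $4t_0\max c\le\dist(X,Y)$. Set
\[
\Psi\colon\R^d\times\mathbb S^{d-1}\times[t_0,\infty)\to\R^{2d},\qquad\Psi(y,v,t):=(\gamma(y,v,t),y).
\]
Let $\mu$ be the image of the measure $c(y)^{-d}\,dy\,dv\,dt$ under $\Psi$. The \emph{ray intensity} at scale $\delta$ is
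\begin{equation}\label{eq:rho}
\rho_\delta(x,y):=\delta^{-2d}\mu\big(B_\delta(x)\times B_\delta(y)\big),\qquad\rho:=\rho_{\sqrt h}.
\end{equation}
It is symmetric by Liouville's theorem and time reversal. A ray spends time $O(\delta)$ in a ball of radius $\delta$, so that on bounded sets
\begin{equation}\label{eq:trivial}
\rho_\delta\lesssim\delta^{1-d}.
\end{equation}
If $E_\delta$ is the $2\delta$-neighborhood of $E\subset\R^{2d}$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\mu(E)\lesssim\int_{E_\delta}\rho_\delta .
\end{equation}

The heuristic behind our results is this. A cube of side $\sqrt h$ can emit about $h^{(1-d)/2}$ distinguishable beams of width $\sqrt h$. About $\rho$ of them hit a second such cube, and this is the rank of the block. Near a fold caustic, $\rho$ behaves like the inverse square root of the distance to the caustic, cut off at $\sqrt h$. Its supremum is then $\kappa^{1/4}$, while the integral of its square is only $\log\kappa$.

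\subsection{Butterfly structures with variable rank}

Let $X,Y$ be closed cubes of side length $w\ge h$, and define $L$ by $4^L\le\kappa w<4^{L+1}$. The cluster trees consist of the dyadic subcubes on levels $0,\dots,2L$, so the leaves have sides in $[h,4h)$. Clusters $\sigma\subset X$, $\tau\subset Y$ form a \emph{complementary pair} if $\level(\sigma)+\level(\tau)=2L$. There are $(2L+1)4^{dL}$ such pairs.

\begin{definition}\label{def:bf}
Let a positive integer $r_{\sigma\tau}$ be given for each complementary pair. We call $\widetilde K\colon L^2(Y)\to L^2(X)$ a \emph{butterfly operator} with these ranks if there are spaces $\mathcal V_{\sigma\tau}\subset L^2(\sigma)$ for $\level(\sigma)\ge L$ and $\mathcal W_{\sigma\tau}\subset L^2(\tau)$ for $\level(\tau)\ge L$, of dimension at most $r_{\sigma\tau}$, such that
\begin{itemize}
\item $\mathcal V_{\sigma\tau}|_{\sigma'}\subset\mathcal V_{\sigma',\father(\tau)}$ and $\mathcal W_{\sigma\tau}|_{\tau'}\subset\mathcal W_{\father(\sigma),\tau'}$ for all sons $\sigma'$ of $\sigma$ and $\tau'$ of $\tau$;
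\item on the middle level $L$, the block $1_\sigma\widetilde K1_\tau$ maps into $\mathcal V_{\sigma\tau}$ and its adjoint into $\mathcal W_{\sigma\tau}$.
\end{itemize}
We set $r_{\max}:=\max r_{\sigma\tau}$ and $\cost:=\sum r_{\sigma\tau}^2$.
\end{definition}

This is the structure of \cite{CDY,BBM}, with arbitrary expansion functions and ranks. After choosing bases, the inclusions are expressed by transfer matrices and the middle blocks by coupling matrices. These have $O(\cost)$ entries in total. A Galerkin matrix of $\widetilde K$, for basis functions supported in leaves, needs in addition one leaf matrix for each leaf. Multiplying $\widetilde K$ on both sides by $c$ or $1/c$ preserves the structure and the ranks.

Blockwise approximations can always be made nested. Sharper versions for the Frobenius norm are in \cite{LZRG,PBCHM}; a crude one suffices here.

\begin{lemma}\label{lem:nested}
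Let $G\colon L^2(Y)\to L^2(X)$ be bounded. Suppose that each complementary block $1_\sigma G1_\tau$ is within $\epsilon$ of an operator $G_{\sigma\tau}\colon L^2(\tau)\to L^2(\sigma)$ of rank at most $r_{\sigma\tau}$. Then $G$ is within $2(L+1)2^{3dL/2}\epsilon$ of a butterfly operator with these ranks.
\end{lemma}
\begin{proof}
We work from the leaves to the middle level and write $\Pi_{\sigma\tau}$ for the orthogonal projection onto $\mathcal V_{\sigma\tau}$. Let $\Pi:=I$ if $\sigma$ is a leaf, and otherwise $\Pi:=\bigoplus_{\sigma'}\Pi_{\sigma',\father(\tau)}$, the sum being over the sons. Define $\mathcal V_{\sigma\tau}$ as the range of $\Pi G_{\sigma\tau}$. These spaces are nested, and
\[
\|(I-\Pi_{\sigma\tau})1_\sigma G1_\tau\|\le\|1_\sigma G1_\tau-\Pi G_{\sigma\tau}\|\le\|(I-\Pi)1_\sigma G1_\tau\|+\epsilon .
\]
The maximum $e_\ell$ of the left-hand side over $\level(\sigma)=\ell$ thus satisfies $e_{2L}\le\epsilon$ and $e_\ell\le2^{d/2}e_{\ell+1}+\epsilon$. Hence $e_L\le(L+1)2^{dL/2}\epsilon$. Construct $\mathcal W_{\sigma\tau}$ likewise from $G^*$, and project each of the $2^{dL}\times2^{dL}$ middle blocks from both sides.
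\end{proof}

\section{Analysis}\label{sec:analysis}

Both bounds come from following localized waves along rays. We include a length scale $s$, which equals $1$ except in the treatment of the near field.

Let $h\le s\le1$ and $h/s\lesssim\delta\le1$. For $z=(y,\xi)\in\R^{2d}$ put $Z_j:=(x_j-y_j)/s$ and $Z_{d+j}:=-\ii h\partial_j-\xi_j$, $j=1,\dots,d$. A Schwartz function $f$ is an \emph{$(s,\delta)$-packet at $z$} if
\[
\|Z_{j_1}\cdots Z_{j_n}f\|\le C_n\delta^n\qquad\text{for all }n\ge0\text{ and all }j_1,\dots,j_n,
\]
with uniform constants $C_n$. If $Z$ is self-adjoint and $\|Z^nf\|\le C_n\delta^n$ for all $n$, then by Chebyshev's inequality the spectral component of $f$ in $|Z|\gtrsim\lambda\delta$ is negligible. Applying this to the $Z_j$ shows:
\begin{itemize}
\item[(P1)] a packet is negligible where $|x-y|\gtrsim\lambda s\delta$;
\item[(P2)] two $(1,\delta)$-packets at $z,z'$ have negligible inner product if $|z-z'|\gtrsim\lambda\delta$.
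\end{itemize}

\begin{lemma}[Propagation]\label{lem:prop}
Let $f$ be an $(s,\delta)$-packet at $z$. Then $\|(H-p(z))^nf\|\lesssim\delta^n$ for each $n$, and $P_tf$ is an $(s,\delta)$-packet at $\Phi_t(z)$ for $|t|\lesssim s$.
\end{lemma}
\begin{proof}
Say that an operator has \emph{order} $n$ if it is a sum of boundedly many terms $\delta^{n-m}\Op(b)Z_{j_1}\cdots Z_{j_m}$ with $0\le m\le n$ and symbols $b$. By \eqref{eq:comm} and $h/s\lesssim\delta$, we have $[Z_j,\Op(b)]=\delta\Op(b')$ with a symbol $b'$. Hence orders add under composition. Taylor's formula gives $b(z')-b(z)=\sum_jb_j(z')(z'_j-z_j)$ with symbols $b_j$, so $\Op(b)-b(z)$ has order $1$. In particular $H-p(z)$ has order $1$, which proves the first claim.

Now form the $Z_j$ at the moving point $z(t)=\Phi_t(z)$, and write $\dot W:=\partial_tW+(\ii/h)[H,W]$. By \eqref{eq:comm} and Hamilton's equations,
\[
s\dot Z_j=\Op(\partial_{\xi_j}(p+hp_1))-\partial_{\xi_j}p(z(t)),\qquad
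\dot Z_{d+j}=\partial_{x_j}p(z(t))-\Op(\partial_{x_j}(p+hp_1)).
\]
Both have order $1$. For a product $W$ of $m$ factors $Z_j$, the operator $s\dot W$ therefore has order $m$. The group $P_t$ preserves the Schwartz space, since $H$ is bounded for each of the norms $\sum_{m\le n}\sum_W\|W\cdot\|$. Moreover, $\frac d{dt}P_{-t}WP_tf=P_{-t}\dot WP_tf$. Thus $\mathcal M(t):=\sum_{m\le n}\delta^{-m}\sum_W\|WP_tf\|$ satisfies
\[
\mathcal M(t)\le\mathcal M(0)+\frac Cs\Big|\int_0^t\mathcal M(t')\,dt'\Big|,
\]
and Gronwall's lemma gives the second claim.
\end{proof}

The resolvent will be assembled from the operators
\begin{equation}\label{eq:F}
F_{\zeta,s}:=\ii h\int\zeta(t/s)e^{\ii\kappa t}\cos(t\sqrt A)\,dt,\qquad\zeta\in C_c^\infty(0,\infty),\quad\lambda h\le s\le1 .
\end{equation}
With $\check\zeta(\omega):=\int\zeta(t)e^{\ii\omega t}dt$, we have
\begin{equation}\label{eq:mult}
F_{\zeta,s}=\tfrac12\ii hs\big[\check\zeta(s(\kappa-\sqrt A))+\check\zeta(s(\kappa+\sqrt A))\big].
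\end{equation}
Since $s\kappa\ge\lambda$, the second term is negligible. In the first, we may replace $\sqrt A$ by $\kappa H$: the two agree where $|h\sqrt A-1|\le1/2$, and elsewhere both multipliers are negligible. Hence, up to a negligible operator,
\begin{equation}\label{eq:FP}
F_{\zeta,s}=\tfrac12\ii hs\,\check\zeta(s\kappa(1-H))=\tfrac12\ii h\int\zeta(t/s)P_t\,dt .
\end{equation}

Fix $\chi\in C_c^\infty((-1,1)^d)$ with $\chi=1$ on $[-\frac12,\frac12]^d$. For a cube $\tau$ with center $y_\tau$ and side $a$, define
\[
\delta:=h/a,\qquad\xi_\nu:=\pi\delta\nu,\qquad e_\nu(x):=a^{-d/2}\chi\big((x-y_\tau)/a\big)e^{\ii\kappa\xi_\nu\cdot x},\qquad\nu\in\mathbb Z^d .
\]
Fourier expansion on the cube of side $2a$ writes each $f\in L^2(\tau)$ as $\sum_\nu f_\nu e_\nu$, with linear functionals $f_\nu$ of $f$ and $\sum|f_\nu|^2\le\|f\|^2$.

\begin{lemma}[Expansion]\label{lem:exp}
Let $h\le a\lesssim\sqrt{sh}$. Then $e_\nu$ is an $(s,\delta)$-packet at $(y_\tau,\xi_\nu)$. Up to a negligible operator on $L^2(\tau)$,
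\[
F_{\zeta,s}f=\tfrac12\ii h\sum_{\nu\in\mathcal E}f_\nu\int\zeta(t/s)P_te_\nu\,dt,\qquad
\mathcal E:=\{\nu:|\xi_\nu|\le\lambda,\ |p(y_\tau,\xi_\nu)-1|\le2\lambda\delta\}.
\]
\end{lemma}
\begin{proof}
The packet property follows by scaling, since $a/s\lesssim h/a=\delta$. By \eqref{eq:mult}, $\|F_{\zeta,s}(1+h^2A)^m\|\lesssim1$ for each $m$. Elliptic regularity gives
\[
\|F_{\zeta,s}e_\nu\|\lesssim\|(1-h^2\Delta)^{-m}e_\nu\|\lesssim(1+|\xi_\nu|)^{-2m}.
\]
So the terms with $|\xi_\nu|>\lambda$ have a negligible sum, and polynomially many terms remain. Let $|p(y_\tau,\xi_\nu)-1|>2\lambda\delta$. By Lemma~\ref{lem:prop}, the spectral component of $e_\nu$ in $|H-1|\le\lambda\delta$ is negligible. On the complement we have $s\kappa|1-H|\gtrsim\lambda$, so the multiplier in \eqref{eq:FP} is negligible.
\end{proof}

Fix $\phi\in C^\infty(\R)$ with $\phi=1$ on $(-\infty,1]$ and $\phi=0$ on $[2,\infty)$, and set
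\[
W_s:=\ii h\int_0^\infty\phi(t/s)e^{\ii\kappa t}\cos(t\sqrt A)\,dt .
\]
The kernel of $W_s$ vanishes for $|x-y|>2s\max c$. Choose a ball $B_D(0)$ containing $\supp(c-1)$ and the cubes under consideration. Choose $T>2$ such that all rays starting in $B_{2D}(0)$ lie outside this ball for $t\ge T-1$. The next lemma is a form of Vainberg's parametrix; we prove it in the appendix.

\begin{lemma}[Truncation]\label{lem:trunc}
The operator $1_{B_D(0)}(R-W_T)1_{B_D(0)}$ is negligible.
\end{lemma}

Consequently, for disjoint cubes and up to a negligible operator,
\begin{equation}\label{eq:far}
1_XR1_Y=1_XF1_Y,\qquad F:=W_T-W_{t_0}=F_{\zeta,1},\quad\zeta=\phi(\cdot/T)-\phi(\cdot/t_0).
\end{equation}

\begin{lemma}[Upper bound]\label{lem:upper}
Let $X,Y$ be cubes of side $w\asymp s$, not necessarily disjoint. Then $1_XF_{\zeta,s}1_Y$ differs negligibly from a butterfly operator with the following properties.
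\begin{enumerate}
\item[(i)] If $s=1$, $\supp\zeta\subset[t_0,\infty)$, the cubes are fixed, and $U^+\supset X\times Y$ is bounded and open, then
\[
r_{\max}\lesssim\lambda^{3d}\big(1+\sup\nolimits_{U^+}\rho\big),\qquad
\cost\lesssim\lambda^{6d+1}\kappa^d\big(1+\|\rho\|_{L^2(U^+)}^2\big).
\]
\item[(ii)] If $s\le t_0$ and $\supp\zeta\subset[\frac12,2]$, then $\cost\lesssim\lambda^{6d+1}(\kappa s)^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nested}, it suffices to approximate each complementary block with negligible error.

\emph{Step 1: reduction to a count of rays.} The kernel of $F_{\zeta,s}$ and $\rho_\delta$ are symmetric, so we may assume that $\tau$ is the smaller cube of the pair. Its side $a$ satisfies $h\le a\lesssim\sqrt{sh}$, and with $\delta=h/a$ the side of $\sigma$ is comparable to $s\delta$. If $\delta\ge\lambda^{-2}$, Lemma~\ref{lem:exp} gives the rank $\#\mathcal E\lesssim\lambda^{3d}$.

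Let $\delta<\lambda^{-2}$. For $\nu\in\mathcal E$ we then have $|c(y_\tau)|\xi_\nu|-1|\le2\lambda\delta$, and the trajectory of $(y_\tau,\xi_\nu)$ follows the ray with direction $v_\nu:=\xi_\nu/|\xi_\nu|$. Let $\mathcal N$ consist of those $\nu\in\mathcal E$ for which
\[
\dist\big(\gamma(y_\tau,v_\nu,t_\nu),\sigma\big)\le\lambda s\delta\qquad\text{for some }t_\nu\in s\supp\zeta .
\]
By Lemma~\ref{lem:prop} and (P1), all other terms in Lemma~\ref{lem:exp} are negligible on $\sigma$. So the rank $\max\{1,\#\mathcal N\}$ suffices.

\emph{Step 2: proof of (ii).} By the choice of $t_0$, any $\nu,\nu'\in\mathcal N$ satisfy $|t_\nu v_\nu-t_{\nu'}v_{\nu'}|\lesssim\lambda s\delta$. Thus $|\xi_\nu-\xi_{\nu'}|\lesssim\lambda\delta$ and $\#\mathcal N\lesssim\lambda^d$. There are $O(\lambda(\kappa s)^d)$ complementary pairs.

\emph{Step 3: proof of (i).} For $\nu\in\mathcal N$, consider the set
\[
B_\delta(y_\tau)\times\{v:|v-v_\nu|\le\delta\}\times[t_\nu,t_\nu+\delta].
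\]
Its measure is comparable to $\delta^{2d}$. No point lies in more than $O(\lambda)$ of these sets, because the $\xi_\nu$ are lattice points in a shell of thickness $O(\lambda\delta)$. For any $(x,y)\in\sigma\times\tau$, the map $\Psi$ sends all of them into $B_{\delta'}(x)\times B_{\delta'}(y)$, where $\delta':=C\lambda\delta$. Therefore
\[
\#\mathcal N\lesssim\lambda^{2d+1}\rho_{\delta'}(x,y)\qquad\text{for all }(x,y)\in\sigma\times\tau .
\]
We have $\sqrt h\le\delta'\le C/\lambda$. By \eqref{eq:fubini}, $\rho_{\delta'}$ is bounded by a multiple of the mean of $\rho$ over a ball of radius $4\delta'$. So its supremum and its $L^2$-norm on $X\times Y$ are bounded by those of $\rho$ on $U^+$. Finally, the sets $\sigma\times\tau$ of one level partition $X\times Y$ and have volume comparable to $h^d$. Summing the squared ranks over these sets and over the $O(\log\kappa)$ levels gives (i).
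\end{proof}

For the lower bound we must exclude cancellation between rays that meet at a caustic. We do so by testing with packets, which tell these rays apart by their directions.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $X,Y$ be fixed disjoint cubes, let $U^-$ be a compact subset of the interior of $X\times Y$, and put $\delta:=\sqrt h$. If $\|1_XR1_Y-\widetilde R\|\lesssim h^2$, then
\[
\rank\big(1_{B_{\lambda\delta}(x)}\widetilde R\,1_{B_{\lambda\delta}(y)}\big)\gtrsim\lambda^{1-d}\rho(x,y)\qquad\text{for all }(x,y)\in U^- .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: choice of rays.} There is $\theta_0>0$ such that $z=(y',v/c(y'))$ and $z'=(y',v'/c(y'))$ satisfy
\begin{equation}\label{eq:sep}
|\Phi_t(z)-z'|\gtrsim|t|+|v-v'|\qquad\text{for }y'\in Y,\ |v-v'|\le\theta_0,\ |t|\le2T .
\end{equation}
Indeed, for small $|t|$ the position component is $\gtrsim|t|$, and $|\Phi_t(z)-z'|\ge|z-z'|-C|t|$. For the other $t$, the distance $|\Phi_t(z)-z|$ is bounded below, by compactness and because no ray is periodic. It remains to take $\theta_0$ small.

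Assume $\rho(x,y)>0$. A ray spends time $O(\delta)$ in $B_\delta(x)$. By \eqref{eq:rho}, there is thus $y'\in B_\delta(y)$ for which the directions of the rays that hit $B_\delta(x)$ have measure $\gtrsim\delta^{d-1}\rho(x,y)$. A fixed fraction of them lies in one cap of diameter $\theta_0$. From it we select $\lambda\delta$-separated directions $v_1,\dots,v_n$ with
\[
n\gtrsim\lambda^{1-d}\rho(x,y),\qquad\gamma(y',v_j,t_j)\in B_\delta(x),\qquad t_j\in[4t_0,T-1].
\]
Let $z_j=(y',\xi_j):=(y',v_j/c(y'))$ and
\[
f_j(x'):=(\pi h)^{-d/4}\exp\big(\ii\xi_j\cdot(x'-y')/h-|x'-y'|^2/(2h)\big),\qquad g_j:=P_{t_j}f_j .
\]
These are $(1,\delta)$-packets at $z_j$ and $\Phi_{t_j}(z_j)$.

\emph{Step 2: off-diagonal entries.} By Lemma~\ref{lem:prop}, (P2) and \eqref{eq:sep}, the product $\langle P_tf_i,f_j\rangle$ is negligible for $|t|\le2T$, unless $i=j$ and $|t|\le\lambda\delta$. Hence both $(f_j)$ and $(g_j)$ are orthonormal up to negligible errors. For $F$ from \eqref{eq:far} we have $\zeta=1$ near each $t_j$. By \eqref{eq:FP}, the matrix $\mathbf G_{ij}:=\langle Ff_i,g_j\rangle$ is, up to negligible errors, diagonal with
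\[
\mathbf G_{jj}=\tfrac12\ii h\int_{|t|\le\lambda\delta}\langle P_tf_j,f_j\rangle\,dt .
\]

\emph{Step 3: diagonal entries.} Let $\Lambda$ be the Weyl operator of the affine function $z\mapsto\nabla p(z_j)\cdot(z-z_j)$. The unitary operator $e^{-\ii t\Lambda/h}$ is a translation in phase space by a vector of length $|t||\nabla p(z_j)|$, and
\[
\langle e^{-\ii t\Lambda/h}f_j,f_j\rangle=\exp\big(-t^2|\nabla p(z_j)|^2/(4h)\big),\qquad|\nabla p(z_j)|\asymp1 .
\]
For $|t|\le\lambda\delta$, the function $e^{-\ii t\Lambda/h}f_j$ is a $(1,\lambda\delta)$-packet at $z_j$. Since $p(z_j)=1$ and $h=\delta^2$, Taylor's formula shows that $H-1-\Lambda$ has order $2$ in the sense of the proof of Lemma~\ref{lem:prop}. Thus $\|(H-1-\Lambda)e^{-\ii t\Lambda/h}f_j\|\lesssim\lambda^2h$. Duhamel's formula yields $\|P_tf_j-e^{-\ii t\Lambda/h}f_j\|\lesssim\lambda^3\delta$. As $\eta<1/8$,
\[
|\mathbf G_{jj}|=\tfrac12h\Big(\frac{2\sqrt{\pi h}}{|\nabla p(z_j)|}+O(\lambda^4h)\Big)\gtrsim h^{3/2}.
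\]

\emph{Step 4: conclusion.} Since $n\lesssim\delta^{1-d}$, the smallest singular value of $\mathbf G$ is $\gtrsim h^{3/2}$. By (P1), restricting $f_i$ to $B_{\lambda\delta}(y)\subset Y$ and $g_j$ to $B_{\lambda\delta}(x)\subset X$ changes $\mathbf G$ negligibly. Replacing $F$ by $\widetilde R$ then changes it by $O(h^2)$ in the spectral norm, by \eqref{eq:far} and near orthonormality. The resulting $n\times n$ matrix is invertible.
\end{proof}

Combining the two lemmas gives the main result.

\begin{theorem}[Butterfly complexity of the solution operator]\label{thm:main}
Let $K$ be the solution operator of \eqref{eq:helmholtz} for a smooth nontrapping wave speed, and let $\rho$ be given by \eqref{eq:rho}. \emph{Assume:}
\begin{itemize}
\item $X,Y$ are disjoint closed cubes of equal size;
\item $U^-$ is a compact subset of the interior of $X\times Y$, and $U^+\supset X\times Y$ is bounded and open.
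\end{itemize}
\emph{Then:} For every $M\ge2$ and $\varepsilon>0$, the following holds for all sufficiently large $\kappa$.
\begin{enumerate}
\item[(i)] There is a butterfly operator $\widetilde K$ with $\|1_XK1_Y-\widetilde K\|\le\kappa^{-M}$ and
\[
r_{\max}\le\kappa^\varepsilon\big(1+\sup\nolimits_{U^+}\rho\big),\qquad\cost\le\kappa^{d+\varepsilon}\big(1+\|\rho\|_{L^2(U^+)}^2\big).
\]
\item[(ii)] Every butterfly operator $\widetilde K$ with $\|1_XK1_Y-\widetilde K\|\le\kappa^{-2}$ has
\[
r_{\max}\ge\kappa^{-\varepsilon}\big(1+\sup\nolimits_{U^-}\rho\big),\qquad\cost\ge\kappa^{d-\varepsilon}\big(1+\|\rho\|_{L^2(U^-)}^2\big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\eta<\min\{1/8,\varepsilon/(6d+1)\}$. Part (i) follows from $K=cRc$, \eqref{eq:far} and Lemma~\ref{lem:upper}(i).

For (ii), apply Lemma~\ref{lem:lower} to $\widetilde R=c^{-1}\widetilde Kc^{-1}$. Let $\mathcal P(x,y)$ be the set of middle-level blocks that meet $B_{\lambda\sqrt h}(x)\times B_{\lambda\sqrt h}(y)$. It has $O(\lambda^{2d})$ elements. The rank is subadditive, so
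\[
\sum_{\mathcal P(x,y)}r_{\sigma\tau}\gtrsim\lambda^{-d}\rho(x,y)\qquad\text{for }(x,y)\in U^- .
\]
This gives $r_{\max}\gtrsim\lambda^{-3d}\rho(x,y)$ and, by the Cauchy--Schwarz inequality, $\sum_{\mathcal P(x,y)}r_{\sigma\tau}^2\gtrsim\lambda^{-4d}\rho(x,y)^2$. Integrate the last estimate over $U^-$. Each block is counted on a set of volume $O(\lambda^{2d}h^d)$, whence $\cost\gtrsim\lambda^{-6d}\kappa^d\|\rho\|_{L^2(U^-)}^2$. The bounds $r_{\max}\ge1$ and $\cost\gtrsim\kappa^d$ hold by definition.
\end{proof}

\begin{remark}
The terms involving $\rho$ in (ii) come from the ranks of the middle-level blocks alone. They cannot be lowered by changing the expansion functions or by giving up nestedness.
\end{remark}

\section{Application: media with caustics}\label{sec:application}

The \emph{geometrical spreading} of a ray is $J(y,v,t):=|\det\partial_{(v,t)}\gamma(y,v,t)|$, the Jacobian of $\Psi$. A pair $(x,y)=\Psi(\omega)$ is \emph{conjugate with multiplicity} $m\ge1$ if $\partial_{(v,t)}\gamma(\omega)$ has a kernel of dimension $m$. For bounded $U\subset\R^{2d}$, the set $\Psi^{-1}(U)$ is bounded, and we define
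\[
\Theta_U(\theta):=\big|\{\omega\in\Psi^{-1}(U):J(\omega)\le\theta\}\big| .
\]
We call $U$ \emph{mildly focusing} if $\Theta_U(\theta)=O(\theta^\alpha)$ as $\theta\to0$ for every $\alpha<1$. This does not depend on the choice of $t_0$.

\begin{lemma}\label{lem:intensity}
Let $U,U'$ be bounded open sets with $\overline U\subset U'$, and let $\delta,\theta$ be small.
\begin{enumerate}
\item[(i)] If $U'$ contains no conjugate pair, then $\rho_\delta\lesssim1$ on $U$. At a conjugate pair of multiplicity $m$, we have $\rho_\delta\gtrsim\delta^{-m/2}$.
\item[(ii)] If $\Theta_{U'}(\theta)\lesssim\theta^\alpha$ with $0<\alpha\le1$, then $\|\rho_\delta\|_{L^2(U)}^2\lesssim\delta^{-(d-1)(1-\alpha)-\varepsilon}$ for every $\varepsilon>0$.
\item[(iii)] $\Theta_U(\theta)\lesssim\theta\,\|\rho_{\theta^2}\|_{L^2(U')}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use finitely many coordinate charts for $v$.

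(i) The first claim follows from the inverse function theorem and compactness. For the second, take a box about $\omega$ with sides $\sqrt\delta/C$ in the $m$ kernel directions and $\delta/C$ in the others. By Taylor's formula, $\Psi$ maps it into $B_\delta(x)\times B_\delta(y)$ for large $C$. Its volume is comparable to $\delta^{2d-m/2}$.

(ii) We claim that, for $\theta\ge\delta^{d-1}$ and $(x,y')\in U'$,
\begin{equation}\label{eq:bezout}
\big|\{(v,t):J(y',v,t)\ge\theta,\ |\gamma(y',v,t)-x|\le\delta\}\big|\lesssim\delta^{d-\varepsilon}/\theta .
\end{equation}
Cover the bounded range of $(v,t)$ by $O(\delta^{-\varepsilon})$ cubes of side $\delta^{\varepsilon/d}$. On each, replace $\gamma(y',\cdot)$ by its Taylor polynomial $\widetilde\gamma$ of a fixed degree $n\ge d^2/\varepsilon$. The error is $O(\delta^d)$ in $C^1$. On the set in question, $|\det\widetilde\gamma'|\gtrsim\theta$ and $|\widetilde\gamma-x|\le2\delta$. By B\'ezout's theorem, a point has at most $n^d$ nondegenerate preimages under $\widetilde\gamma$. The area formula now bounds the contribution of one cube by $O(\delta^d/\theta)$, proving \eqref{eq:bezout}.

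Split $\Psi^{-1}(U')$ into the part with $J\le\delta^{d-1}$ and $O(|\log\delta|)$ parts with $\theta<J\le2\theta$, where $\theta=2^j\delta^{d-1}$, $j\ge0$. This splits $\rho_\delta$ on $U$. The first part is $O(\delta^{1-d})$ by \eqref{eq:trivial} and has integral $O(\delta^{(d-1)\alpha})$. The others are $O(\delta^{-\varepsilon}/\theta)$ by \eqref{eq:bezout} and have integral $O(\theta^\alpha)$. So each part has squared $L^2$-norm $O(\delta^{-(d-1)(1-\alpha)-\varepsilon})$. Sum the norms and rename $\varepsilon$.

(iii) In one chart, take a grid of width $\theta$, aligned with $t=t_0$. Let $\Omega$ be the union of the grid cubes that contain a point of $\Psi^{-1}(U)$ with $J\le\theta$. The image of such a cube lies within $O(\theta^2)$ of a parallelepiped of diameter $O(\theta)$ and volume $O(\theta^{2d+1})$. Hence the $2\theta^2$-neighborhood $E$ of $\Psi(\Omega)$ satisfies $|E|\lesssim\theta|\Omega|$, and $E\subset U'$. By \eqref{eq:fubini},
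\[
|\Omega|\lesssim\mu(\Psi(\Omega))\lesssim\int_E\rho_{\theta^2}\lesssim(\theta|\Omega|)^{1/2}\|\rho_{\theta^2}\|_{L^2(U')} .\qedhere
\]
\end{proof}

Fix $D_0>0$, and let $\mathcal C$ be the set of nontrapping speeds with $c=1$ for $|x|\ge D_0$, with the $C^\infty$ topology. The following facts about rays are proved in the appendix.

\begin{lemma}\label{lem:rays}
Let $U\subset\R^{2d}$ be bounded.
\begin{enumerate}
\item[(i)] Every nontrapping medium satisfies $\Theta_U(\theta)\lesssim\theta^{1/(d-1)}$.
\item[(ii)] $U$ is mildly focusing for all $c$ in an open and dense subset of $\mathcal C$.
\item[(iii)] There is a nontrapping medium with $\gamma(y,v,\pi)=-y/|y|^2$ for all $(y,v)$ near $(-\mathbf e_1,\mathbf e_1)$, where $\mathbf e_1$ is the first unit vector.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:caustics}
Fix $M\ge2$. For disjoint closed cubes $X,Y$ of equal size, let $r^*$ and $\cost^*$ be the least values of $r_{\max}$ and $\cost$ among butterfly operators within $\kappa^{-M}$ of $1_XK1_Y$. As $\kappa\to\infty$, the following holds.
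\begin{enumerate}
\item[(i)] If $X\times Y$ contains no conjugate pair, then $r^*=\kappa^{o(1)}$. If its interior contains a conjugate pair of multiplicity $m$, then $r^*\ge\kappa^{m/4-o(1)}$.
\item[(ii)] In every nontrapping medium, $r^*\le\kappa^{(d-1)/2+o(1)}$ and $\cost^*\le\kappa^{3d/2-1+o(1)}$. In particular, $\cost^*=\kappa^{2+o(1)}$ for $d=2$. In every dimension, there are a medium and cubes for which both exponents are attained.
\item[(iii)] We have $\cost^*=\kappa^{d+o(1)}$ for all such pairs of cubes if and only if every compact subset of $\{(x,y):x\ne y\}$ is mildly focusing.
\item[(iv)] For given $X,Y$, we have $\cost^*=\kappa^{d+o(1)}$ for all $c$ in an open and dense subset of $\mathcal C$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Theorem~\ref{thm:main} and put $\delta=\kappa^{-1/2}$. The set of conjugate pairs is closed, so (i) follows from Lemma~\ref{lem:intensity}(i).

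The rank bound in (ii) is \eqref{eq:trivial}. Lemmas~\ref{lem:rays}(i) and \ref{lem:intensity}(ii) give $\|\rho\|_{L^2}^2\lesssim\delta^{2-d-\varepsilon}$, hence the cost bound. For sharpness, take the medium of Lemma~\ref{lem:rays}(iii) and the unit cubes centered at $\mathbf e_1$ and $-\mathbf e_1$. Let $y$ be near $-\mathbf e_1$ and $|x+y/|y|^2|\le\delta/2$. Then $\Psi(y',v,t)\in B_\delta(x)\times B_\delta(y)$ whenever $|y'-y|$ and $|t-\pi|$ are at most $\delta/C$ and $v$ lies in a fixed cap. Thus $\rho\gtrsim\delta^{1-d}$ on a set of volume $\gtrsim\delta^d$, and $\|\rho\|_{L^2}^2\gtrsim\delta^{2-d}$.

Sufficiency in (iii) is Lemma~\ref{lem:intensity}(ii) with $\alpha\to1$, and with Lemma~\ref{lem:rays}(ii) the same argument gives (iv). For necessity, $\cost^*=\kappa^{d+o(1)}$ implies $\|\rho\|_{L^2(U^-)}^2\le\kappa^{o(1)}$ for every compact $U^-$ in the interior of $X\times Y$. Lemma~\ref{lem:intensity}(iii) with $\kappa=\theta^{-4}$ shows that all these sets are mildly focusing. Finitely many of them cover a given compact set off the diagonal.
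\end{proof}

We finally include the near field. Divide a cube $Q$ into dyadic cells with sides in $(h/2,h]$. Let $(\varphi_i)$ be orthonormal in $L^2(Q)$, each function being supported in one cell, with at most $n_{\rm cell}$ functions per cell. Piecewise polynomials of degree $O(\log\kappa)$, for example, have $n_{\rm cell}=\kappa^{o(1)}$. Set $\mathbf K_{ij}:=\langle K\varphi_j,\varphi_i\rangle$.

\begin{theorem}\label{thm:matrix}
Let $\beta:=d$ if a neighborhood of $Q\times Q$ is mildly focusing, and $\beta:=3d/2-1$ otherwise. Thus $\beta=d$ for every nontrapping medium if $d=2$, and for an open and dense subset of $\mathcal C$ if $d\ge3$. For all $M,\varepsilon>0$ and large $\kappa$, there is a matrix $\widetilde{\mathbf K}$ with
\[
\|\mathbf K-\widetilde{\mathbf K}\|_2\le\kappa^{-M}
\]
that is the sum of a sparse matrix and of butterfly matrices on pairs of dyadic subcubes of $Q$. Its storage and the work for a matrix-vector product are at most $n_{\rm cell}^2\kappa^{\beta+\varepsilon}$.
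\end{theorem}
\begin{proof}
Let $s_j:=2^{-j}t_0$, and let $n$ be the largest index with $s_n\ge\lambda h$. By Lemma~\ref{lem:trunc}, we may replace $R$ by
\[
W_T=(W_T-W_{t_0})+\sum_{j<n}F_{\zeta,s_j}+W_{s_n},\qquad\zeta:=\phi-\phi(2\,\cdot).
\]
Approximate the first term by one butterfly operator on $Q\times Q$, using Lemma~\ref{lem:upper}(i). By Lemmas~\ref{lem:intensity}(ii) and \ref{lem:rays}(i), its cost is $O(\lambda^{6d+2}\kappa^\beta)$.

For $F_{\zeta,s_j}$, divide $Q$ into the dyadic cubes of level $j$. By finite speed of propagation, only $O(s_j^{-d})$ pairs of them carry a nonzero block. By Lemma~\ref{lem:upper}(ii), these cost $O(\lambda^{6d+1}\kappa^d)$ together, and there are $O(\log\kappa)$ values of $j$.

The kernel of $W_{s_n}$ is supported in $|x-y|\lesssim\lambda h$. So the Galerkin matrix of $cW_{s_n}c$ has $O(n_{\rm cell}^2\lambda^d\kappa^d)$ nonzero entries. Every leaf is a union of boundedly many cells, so the leaf matrices increase the butterfly costs at most by a factor $O(n_{\rm cell})$. All errors are negligible, and it remains to choose $\eta$ small.
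\end{proof}

\appendix
\section{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Put $\zeta:=\phi(\cdot/T)$. Two integrations by parts in $t$ give
\[
(A-\kappa^2)W_T=I-F_{\zeta'',1}-2\ii\kappa F_{\zeta',1}.
\]
For $f\in L^2(B_D(0))$, the function $W_Tf$ has compact support and is therefore outgoing. Hence
\[
(R-W_T)f=R(F_{\zeta'',1}+2\ii\kappa F_{\zeta',1})f .
\]
The function to which $R$ is applied is supported in a fixed ball. By the nontrapping estimate, we may alter it by negligible terms supported in a fixed ball.

Cover $B_D(0)$ by cubes of side $\sqrt h$ and apply Lemmas~\ref{lem:exp} and \ref{lem:prop}. Since $\supp\zeta'\subset[T,2T]$, we are left with $(1,\sqrt h)$-packets $u$ at points $(x_0,\xi_0)$ in a bounded set with $|x_0|\ge2D$. Here $x_0\cdot\xi_0\ge0$, because the ray has left $B_{2D}(0)$ and is straight. By (P1), it suffices to show that $Rg$ is negligible on $B_D(0)$ for $g=\chi_0u$, where $\chi_0$ is a smooth cutoff to a small ball of fixed radius about $x_0$.

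Let $R_0$ be the outgoing resolvent of $-\Delta$. Then $Rg=R_0g-R(A+\Delta)R_0g$, and the coefficients of $A+\Delta$ are supported in $B_D(0)$. So we need only show that $R_0g$ and its derivatives are negligible on $B_D(0)$. Away from the diagonal, $R_0$ has the kernel $e^{\ii\kappa|x-y|}a_\kappa(x-y)$, where all derivatives of $a_\kappa$ are $O(\kappa^{(d-3)/2})$. Thus
\[
R_0g(y)=\int e^{\ii\kappa(|x-y|+\xi_0\cdot x)}a_\kappa(x-y)\,\widetilde g(x)\,dx,\qquad\widetilde g:=e^{-\ii\kappa\xi_0\cdot x}g,
\]
and the packet property gives $\|\partial^\alpha\widetilde g\|\lesssim h^{-|\alpha|/2}$. For $|y|\le D$, the derivative of $|x-y|+\xi_0\cdot x$ at $x_0$ in the direction $x_0/|x_0|$ is at least $(|x_0|-D)/(|x_0|+D)\ge1/3$. It is at least $1/4$ on $\supp\chi_0$ if this set is small. Each integration by parts therefore gains a factor $h^{1/2}$, while each derivative in $y$ loses one factor $\kappa$.
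\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rays}]
In a parallel orthonormal frame normal to the ray, let $\mathcal K(t)$ be the symmetric curvature matrix of the metric $c^{-2}dx^2$. Let $G$ solve the Jacobi equation
\[
G''+\mathcal KG=0,\qquad G(0)=0,\quad G'(0)=I .
\]
Then $J=c(\gamma)^d|\det G|$, and $G^\top G'$ is symmetric. For complex vectors $w\ne0$ it follows that $|(G'+\ii G)w|^2=|G'w|^2+|Gw|^2>0$. So $\det(G'+bG)$ is a nonzero polynomial in $b$.

Near a zero $\omega_0$ of $J$, choose a real $b$ for which $\Gamma:=G'+bG$ is invertible. The matrix $S:=G\Gamma^{-1}$ is symmetric, and its derivative with respect to any parameter satisfies
\begin{equation}\label{eq:var}
\Gamma^\top\dot S\,\Gamma=G'^\top\dot G-G^\top\dot G' .
\end{equation}
Let $m:=\dim\ker S(\omega_0)\le d-1$. Write $S$ in block form with respect to the range and the kernel of $S(\omega_0)$, and let $S^\flat:=S_{22}-S_{12}^\top S_{11}^{-1}S_{12}$ be the $m\times m$ Schur complement. Then $J\asymp|\det S^\flat|$ near $\omega_0$. At $\omega_0$ we have $S^\flat=0$ and $dS^\flat=dS_{22}$.

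(i) For the parameter $t$, the right-hand side of \eqref{eq:var} is $G'^\top G'+G^\top\mathcal KG$, which is positive definite on $\ker G$. Hence $\partial_tS^\flat(\omega_0)$ is positive definite, and $|\partial_t^m\det S^\flat|\gtrsim1$ near $\omega_0$. The standard sublevel set estimate shows that, locally and for fixed $(y,v)$, the times with $J\le\theta$ have measure $O(\theta^{1/m})$. Compactness gives the claim.

(ii) Given $c\in\mathcal C$, all nearby speeds are nontrapping with a common escape time. So one compact set $\Omega_0$ contains $\Psi^{-1}(U)$ for all of them. Call $c$ \emph{regular} if, at each zero of $J$ in $\Omega_0$, the map $S^\flat$ is a submersion into the symmetric $m\times m$ matrices.

For $0<\alpha<1$, the function $|\det|^{-\alpha}$ is locally integrable on symmetric matrices. Indeed, the determinant is affine in the last diagonal entry, with the leading minor as coefficient; integrate in this entry and use induction. Submersions persist under small perturbations. By compactness, $J^{-\alpha}$ is thus integrable on $\Omega_0$ for all speeds near a regular one, and $U$ is mildly focusing for them. It remains to approximate $c$ by regular speeds.

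Let $\omega_0=(y,v,t)$ be a zero of $J$. The ray segment meets $B_{D_0}(0)$, since otherwise $\mathcal K=0$. It has finitely many self-intersections: a tangential one would make the ray periodic or make its velocity vanish. By the proof of (i), the zeros of $\det G$ are isolated. So there is an interval $I_0\subset(0,t)$ on which $G$ is invertible and the ray lies in $B_{D_0}(0)$ and has no point in common with the rest of the segment.

Given a symmetric matrix $S_0$, put $\mathcal K_1:=\chi_1G^{-\top}S_0G^{-1}$, where $\chi_1\in C_c^\infty(I_0)$ has integral $1$. In Fermi coordinates $(t',w)$ about this piece of the ray, let $\psi:=-\frac12w^\top\mathcal K_1(t')w$, cut off to a thin tube. Both $\psi$ and $d\psi$ vanish along the whole segment. Passing from $c$ to $e^{-\epsilon\psi}c$ therefore preserves the segment and its frame. By the formula for curvature under a conformal change, it replaces $\mathcal K$ by $\mathcal K+\epsilon\mathcal K_1$. For the parameter $\epsilon$, the Jacobi equation shows that the right-hand side of \eqref{eq:var} has $t$-derivative $G^\top\mathcal K_1G$. Hence $\Gamma^\top\dot S\,\Gamma=S_0$ at $\omega_0$.

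Thus finitely many functions $\psi$ suffice to make $S$ a submersion in the perturbation parameters at $\omega_0$, and hence nearby. By compactness, one finite family $c_\epsilon=c\exp(-\sum_j\epsilon_j\psi_j)$ does this on finitely many open sets that cover the zeros of $J$ in $\Omega_0$. They still cover the zeros for small $\epsilon$. By the parametric transversality theorem, for almost every small $\epsilon$ the maps $S$ are transversal on these sets to each manifold of symmetric matrices of fixed rank. Such a manifold is locally given by $S^\flat=0$, so $c_\epsilon$ is regular.

(iii) The speed $c_*(x)=(1+|x|^2)/2$ describes the unit sphere in stereographic coordinates. All its rays from $y$ reach the antipode $-y/|y|^2$ at time $\pi$. It suffices to find a nontrapping speed that equals $c_*$ near the segment from $-\mathbf e_1$ to $\mathbf e_1$.

Write $x=(x_1,x')$, and let $\chi\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$. For small $\epsilon$, choose $\psi\in C_c^\infty(\R^{d-1};[0,1])$ with $\psi=1$ for $|x'|\le1$ and $(1+|x'|)|\nabla\psi|\le\epsilon$. This is possible because $\int^\infty dr/(1+r)$ diverges. Define $c:=e^u$ with
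\[
u(x):=\chi(x_1)\Big[\psi(x')\log\frac{1+x_1^2}2+\chi\Big(\frac{|x'|}\epsilon\Big)\log\frac{1+|x|^2}{1+x_1^2}\Big].
\]
Then $c=c_*$ for $|x_1|\le2$, $|x'|\le\epsilon$. The functions $u$ and $x_1\partial_1u$ are bounded independently of $\epsilon$, and $(1+|x|)|\nabla'u|=O(\epsilon)$. Along a ray, the unit vector $v=c\xi$ satisfies
\[
\frac d{dt}(x_1v_1)=c\big(v_1^2-x_1\partial_1u\,|v'|^2+x_1v_1\,v'\cdot\nabla'u\big),\qquad
\frac d{dt}(x'\cdot\xi')=|v'|^2-x'\cdot\nabla'u .
\]
Take first a large constant $C_1$ and then $\epsilon$ small. The derivative of $x_1v_1+C_1x'\cdot\xi'$ is then at least $\frac12\min c$ on every ray. Since this function is $O(|x|)$, all rays go to infinity.
\end{proof}

\end{document}
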